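# The Wasserstein distance to the empirical measure, for every measure and every p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let μ be a probability measure on a complete separable metric space and μₙ the empirical measure of n independent samples. For every 1 ≤ p < ∞ we determine 𝔼Wₚ(μ,μₙ), up to a factor Cₚ log n, by a deterministic packing functional of μ. Only a finite p-th moment is assumed. A characterization of this generality was previously known only for p = 1. As applications, we show that the empirical measure on ℝᴰ is instance-optimal in Wₚ up to a logarithm, express the convergence exponent in the high-dimensional regime through the L^q-spectrum, and find an anomalous exponent on the Sierpiński gasket.

## 1. Introduction

Throughout, $(\mathcal X,d)$ is a complete separable metric space, $1\le p<\infty$, and $\mu$ is a Borel probability measure with finite $p$-th moment. For $n\ge2$ let $\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i}$, where the $X_i$ are independent with law $\mu$. The problem of determining the size of $W_p(\mu,\mu_n)$ from the geometry of $\mu$ goes back to Dudley [6].

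### Previous results

Sharp rates are known for many special measures, such as the uniform measure on the square [1], and there is an extensive theory on the line [3]. Fournier and Guillin [9] gave bounds on $\mathbb R^D$ that are essentially sharp in the worst case. Weed and Bach [19] bounded the exponent for a general measure by an upper and a lower Wasserstein dimension. These need not agree, and the upper one is never below $2p$.

The best general result is due to Boedihardjo [4]. Let $b_{k,p}$ be the least $W_p$-distance from $\mu$ to an average of $k$ point masses. He proved that $\mathbb EW_1(\mu,\mu_n)$ equals $\max_{2^k\le n}(2^k/n)^{1/2}b_{2^k,1}$ up to a factor $O(\log^{3/2}n)$. This solves the problem for $p=1$ up to logarithms. For $p>1$ his results are partial. With $\alpha=\limsup_k \log b_{k,p}/\log k$, he obtains

$$\max\Big(-\frac12,\alpha\Big)\le\limsup_{n\to\infty}\frac{\log (\mathbb EW_p^p(\mu,\mu_n))^{1/p}}{\log n}\le\max\Big(-\frac1{2p},\alpha\Big).\tag{1}$$

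Masses of balls alone cannot close this polynomial gap. Lebesgue measure on $[0,1]$ and the natural measure on the four-corner Cantor set are both Ahlfors 1-regular, but their rates are $n^{-1/2}$ and $n^{-1/(2p)}$. For $p>1$ the answer must reflect how well connected $\mu$ is.

### Main result

Balls $B(x,r)$ are open. For $0<t\le\frac12$ put

$$r_t(x)=\sup\{r\ge0:\mu(B(x,r))\le t\},\qquad R(t)=\int r_t^p\,d\mu .$$

For a Borel set $U$ with $0<\mu(U)\le\frac12$, define the *depletion cost*

$$\mathcal D_n(U)=\inf\big\{W_p^p(\mu,\nu):\ \nu|_U\le(1-\varepsilon_U)\mu|_U\big\},\qquad \varepsilon_U=(4+n\mu(U))^{-1/2},$$

where $\nu$ ranges over probability measures. This is the cost of thinning $\mu$ on $U$ by about one standard deviation of the sampling noise. Finally, let

$$\Pi_n=\sup\sum_i\mathcal D_n(U_i),\qquad \Phi_n=R(1/n)+\Pi_n,$$

where the supremum is over finite families of disjoint such sets.

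**Theorem 1.** *There are an absolute constant $c>0$ and a constant $C_p$, depending only on $p$, such that*

$$c\,\Phi_n^{1/p}\le \mathbb EW_p(\mu,\mu_n)\le\big(\mathbb EW_p^p(\mu,\mu_n)\big)^{1/p}\le C_p(\log n)\,\Phi_n^{1/p}.$$

The main new content is the range $p>1$. No assumption is made on dimension, doubling, connectivity or boundedness.

The factor $\log n$ cannot be replaced by $o((\log n)^{1/p})$; see §5.1. It is therefore optimal for this functional when $p=1$. We do not determine the best power of the logarithm for $p>1$.

### Applications

The first application says that an estimator that is told the density up to a factor 2 gains at most a logarithm over $\mu_n$. Feldman, McMillan, Sivakumar and Talwar [8] introduced this notion of instance optimality and achieved it, up to polylogarithmic factors, for $p=1$.

**Theorem 2.** *If $\mathcal X=\mathbb R^D$, then*

$$\mathbb EW_p(\mu,\mu_n)\le C_{p,D}(\log n)\,\inf_{\hat\nu}\ \sup_{\mu/2\le\nu\le2\mu}\mathbb E_\nu W_p(\nu,\hat\nu).$$

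*Here $\hat\nu$ ranges over all estimators based on $n$ independent samples from $\nu$, and may depend on $\mu$.*

For compactly supported $\mu$ on $\mathbb R^D$ and $q>0$, let $S_j(q)=\sum_Q\mu(Q)^q$, summed over the half-open dyadic cubes of side $2^{-j}$. The $L^q$-spectrum is $\beta(q)=\limsup_j j^{-1}\log_2S_j(q)$. Put $q_p=\inf\{q>0:\beta(q)<p\}$.

**Theorem 3.** *If $q_p\ge\frac12$, then*

$$\limsup_{n\to\infty}\frac{\log\mathbb EW_p(\mu,\mu_n)}{\log n}=-\frac{1-q_p}{p}.$$

*If $p=1$ and $\mu$ is not a point mass, this limit superior always equals $\max(q_1,\frac12)-1$.*

The last application exhibits an exponent strictly inside the gap in (1).

**Theorem 4.** *Let $\mu$ be the natural measure on the Sierpiński gasket, and let $p=\log_25$ be its walk dimension. Then*

$$c\,(n\log n)^{-1/p}\le\mathbb EW_p(\mu,\mu_n)\le C\,n^{-1/p}\log n .$$

### Method

We adapt the scheme by which Kesseböhmer and Niemann [11], building on Birman and Solomjak [2], found the upper spectral dimension of an arbitrary Kreĭn–Feller operator. Partitions adapted to the measure give the upper bound, and disjointly supported test functions give the lower bound. The two are matched by passing to one dominant scale.

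For $p>1$ this scheme fails in the metric $d$. Our main step is to average the random Kantorovich potentials into a deterministic pseudometric in which it succeeds. Building a metric from dual variables is in the spirit of Leighton and Rao [14], and inequality (2) below resembles Hajłasz's gradients [10]. For $p=1$, a comparison of two neighbour ranks similar to the one in Proposition 11 appears in [20, Appendix A].

## 2. Preliminaries

We write $\mu(f)=\int f\,d\mu$. Constants may change from line to line. Besides textbook probability, Theorem 1 uses two results.

* **Kantorovich duality** [18, Theorem 5.10]. For finite measures $\alpha,\alpha'$ of equal mass on Polish spaces and a continuous cost $\kappa\ge0$, the optimal transport cost is the supremum of $\alpha(\varphi)-\alpha'(\psi)$ over bounded continuous functions with $\varphi(x)-\psi(y)\le\kappa(x,y)$.
* **Feige's inequality** [7]. If $Y_1,\dots,Y_N\ge0$ are independent with mean 1, then $\mathbb P(\sum Y_i<N+1)\ge1/13$.

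For $f\in C_b(\mathcal X)$ put $h_f(x)=\sup_y\{f(y)-f(x)-d(x,y)^p\}$. This function is nonnegative, bounded and lower semicontinuous, and

$$f(y)-f(x)\le d(x,y)^p+h_f(x).\tag{2}$$

Duality then reads

$$W_p^p(\mu,\nu)=\sup_{f\in C_b}\{(\nu-\mu)(f)-\mu(h_f)\}.\tag{3}$$

The next lemma is a discrete form of an argument of Peyre [15]; see also Ledoux [13].

**Lemma 5.** *If $\nu$ has finite $p$-th moment and $0<\theta<1$, then*
$$W_p(\mu,\nu)\le\frac p\theta\,W_p\big(\mu,(1-\theta)\mu+\theta\nu\big).$$

*Proof.* Let $\nu_j=(1-\theta)^j\mu+(1-(1-\theta)^j)\nu$. One obtains $\nu_{j+1}$ from $\nu_j$ by replacing the summand $(1-\theta)^j\mu$ with $(1-\theta)^j\nu_1$. Hence $W_p(\nu_j,\nu_{j+1})\le(1-\theta)^{j/p}W_p(\mu,\nu_1)$. Sum over $j\ge0$, using $W_p(\nu_j,\nu)\to0$ and $(1-\theta)^{1/p}\le1-\theta/p$. ∎

**Lemma 6.** *Let $0<\mu(U)\le\frac12$.*

*(a) With $g(x)=d(x,U^c)^p$, we have $(\varepsilon_U/p)^p\mu(g)\le\mathcal D_n(U)\le\varepsilon_U\mu(g)$.*

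*(b) Let $\psi,H\ge0$ be bounded Borel functions such that $\psi=0$ off $U$ and $\psi(x)-\psi(y)\le d(x,y)^p+H(x)$ for all $x,y$. Then*
$$\mathcal D_n(U)\ge\varepsilon_U\mu(\psi)-\int_UH\,d\mu .$$

*Proof.* (a) For the upper bound, move a fraction $\varepsilon_U$ of the mass at each $x\in U$ to an almost nearest point of $U^c$. Such points can be chosen measurably from a countable dense subset of $U^c$. For the lower bound, $g^{1/p}$ is 1-Lipschitz and vanishes off $U$. So each admissible $\nu$ satisfies
$$W_p(\mu,\nu)\ge\mu(g)^{1/p}-\nu(g)^{1/p}\ge\big(1-(1-\varepsilon_U)^{1/p}\big)\mu(g)^{1/p}\ge\frac{\varepsilon_U}p\mu(g)^{1/p}.$$

(b) If $\pi$ couples $\mu$ with an admissible $\nu$, then
$$\varepsilon_U\mu(\psi)\le\int(\psi(x)-\psi(y))\,d\pi\le\int_{U\times\mathcal X}\big(d(x,y)^p+H(x)\big)\,d\pi.\qquad∎$$

We will also use the following consequence of $z^{1/p}\ge z$ on $[0,1]$. For a random variable $Z$ and a constant $S$,

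$$0\le Z\le S\ \text{ and }\ \mathbb EZ\ge cS\quad\Longrightarrow\quad\mathbb EZ^{1/p}\ge cS^{1/p}.\tag{4}$$

## 3. The lower bound

The ball $B_x=B(x,r_{1/n}(x))$ has mass at most $1/n$. It therefore contains no sample with probability at least $(1-1/n)^n\ge\frac14$. Moreover,
$$W_p^p(\mu,\mu_n)\ge\int r_{1/n}(x)^p\,\mathbf 1\{\mu_n(B_x)=0\}\,d\mu(x).$$
By (4), $\mathbb EW_p(\mu,\mu_n)\ge\frac14R(1/n)^{1/p}$.

It remains to treat $\Pi_n$. Fix $U$ with $\mathcal D_n(U)>0$, and write $\varepsilon=\varepsilon_U$ and $g=d(\cdot,U^c)^p$.

**Step 1: potentials.** We find bounded Borel functions $\varphi$ and $\psi\ge0$, with $\psi=0$ off $U$, such that

$$\varphi(x)-\psi(y)\le d(x,y)^p\ \text{ for all }x,y,\qquad\int_U\varphi\,d\mu-(1-\varepsilon)\mu(\psi)\ge\tfrac12\mathcal D_n(U).\tag{5}$$

Adjoin an isolated point $*$ to $\mathcal X$. Consider transporting $\mu|_U$ to $(1-\varepsilon)\mu|_U+\varepsilon\mu(U)\delta_*$ with cost
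$$\kappa(x,y)=\min\{d(x,y)^p,g(x)\},\qquad\kappa(x,*)=g(x).$$
Given a plan, redirect every pair with $\kappa(x,y)=g(x)$ to a point of $U^c$ almost nearest to $x$, and leave $\mu|_{U^c}$ in place. The result is admissible for $\mathcal D_n(U)$. Hence the optimal cost is at least $\mathcal D_n(U)$.

Take a dual pair $(\varphi,\psi_0)$ of value at least $\frac12\mathcal D_n(U)$. Subtract a common constant so that $\inf\psi_0=0$. Since $\kappa(x,\cdot)\le g(x)$, we then have $\varphi\le g$. It follows that $\varphi$ and $\psi=\psi_0\mathbf 1_U$ satisfy (5).

**Step 2: a deficit has constant probability.** We claim that, for an absolute $c_0>0$,

$$\mathbb P\big(\mu_n(\psi)\le(1-\varepsilon)\mu(\psi)\big)\ge c_0.\tag{6}$$

We may assume $\mu(\psi)>0$. Let $N=n\mu_n(U)$ and $\lambda=n\mu(U)$. The event
$$\{N=0\}\cup\{N+1\le\lambda-\sqrt\lambda\}$$
has probability bounded below by an absolute constant. For large $\lambda$ this follows from the Berry–Esseen theorem, since $\lambda/2\le\operatorname{Var}N\le\lambda$. For bounded $\lambda$, use $\mathbb P(N=0)\ge4^{-\lambda}$.

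If $N=0$, then $\mu_n(\psi)=0$. Given $N\ge1$, the variable $n\mu_n(\psi)$ is a sum of $N$ independent nonnegative variables of mean $\mu(\psi)/\mu(U)$. Since $\lambda-\sqrt\lambda\le(1-\varepsilon)\lambda$, Feige's inequality gives (6).

**Step 3: summation.** Let the $U_i$ be disjoint, with potentials $\varphi_i,\psi_i$, and let $\Omega_i$ be the corresponding events in (6). On $\Omega_i$, every coupling $\pi$ of $\mu$ and $\mu_n$ satisfies
$$\int_{U_i\times\mathcal X}d^p\,d\pi\ge\int_{U_i}\varphi_i\,d\mu-\mu_n(\psi_i)\ge\tfrac12\mathcal D_n(U_i).$$
Thus $W_p^p(\mu,\mu_n)\ge\frac12\sum_i\mathcal D_n(U_i)\mathbf 1_{\Omega_i}$. By (4), $\mathbb EW_p(\mu,\mu_n)\ge\frac{c_0}2\Pi_n^{1/p}$. This proves the lower bound in Theorem 1.

## 4. The upper bound

### 4.1 Chain metrics

For a bounded Borel function $H\ge0$, define

$$\rho_H(x,y)^p=\inf\Big\{\sum_{i=1}^{\ell}d(x_{i-1},x_i)^p+\sum_{i=1}^{\ell-1}H(x_i)\Big\},$$

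where the infimum is over chains $x=x_0,\dots,x_\ell=y$ with $\ell\ge1$. Only interior points pay the toll $H$. Clearly $\rho_H$ is symmetric, $\rho_H\le d$, and

$$\rho_H(z,y)^p\le\rho_H(z,x)^p+H(x)+d(x,y)^p.\tag{7}$$

**Lemma 7.** *$\rho_H$ is a pseudometric.*

*Proof.* Take a chain from $x$ to $y$ with last step of length $a$ and total cost $T+a^p$. Take a chain from $y$ to $z$ with first step of length $b$ and total cost $T'+b^p$. Concatenate them and delete the junction $y$. The new chain costs at most $T+T'+(a+b)^p$. Now apply Minkowski's inequality to the vectors $(T^{1/p},0,a)$ and $(0,T'^{1/p},b)$. ∎

The next lemma is the key step. It controls the increments of a random potential by a deterministic metric.

**Lemma 8.** *Let $f$ be a random element of $C_b(\mathcal X)$ taking finitely many values. Put $h=h_f$, $H(x)=\mathbb Eh(x)$, and*
$$\Gamma(x,y)=\big(|f(x)-f(y)|-h(x)-h(y)\big)_+ .$$
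*Then every random variable $Z\ge0$ in $L^p$, however it depends on $f$, satisfies*
$$\mathbb E[Z\,\Gamma(x,y)]\le2^p\|Z\|_p\,\rho_H(x,y)^p.$$

*Proof.* Fix a chain from $x$ to $y$, let $\Delta=\sum d(x_{i-1},x_i)^p$, and let $\lambda\ge1$ be an integer. For a residue $j$ modulo $\lambda$, keep the endpoints and the interior points with $i\equiv j$. Each new step spans at most $\lambda$ old ones. By (2) and Hölder's inequality,
$$f(y)-f(x)\le\lambda^{p-1}\Delta+h(x)+\sum_{0<i<\ell,\ i\equiv j}h(x_i).$$
The same holds with $x$ and $y$ interchanged. Summing over $j$ gives
$$\lambda\,\Gamma(x,y)\le\lambda^p\Delta+\sum_{0<i<\ell}h(x_i).$$
This holds for every outcome and every $\lambda$. Normalize $\|Z\|_p=1$ and take $\lambda=\lfloor Z\rfloor+1$, so that $\lambda\ge Z$ and $\mathbb E\lambda^p\le2^p$. Take expectations, and then the infimum over chains. ∎

### 4.2 Adapted partitions

For a pseudometric $\rho\le d$, define $r_t^\rho$ and $R_\rho(t)$ as in §1, using $\rho$-balls. The function $r_t^\rho$ is 1-Lipschitz for $\rho$ and nondecreasing in $t$, and $R_\rho\le R<\infty$. Also, $\mu(B_\rho(x,r))\le t$ if and only if $r\le r_t^\rho(x)$. We write $R_H$ for $R_{\rho_H}$.

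To a finite partition $\mathcal P$ into sets of positive mass we associate
$$\pi_{\mathcal P}=\sum_{Q\in\mathcal P}\frac{\mu|_Q\otimes\mu|_Q}{\mu(Q)} .$$
Both marginals of $\pi_{\mathcal P}$ equal $\mu$. The following is a standard greedy clustering argument.

**Lemma 9.** *For $0<t\le\frac12$ and $\eta>0$ there is a finite Borel partition $\mathcal P$ of $\mathcal X$, with all cells of mass greater than $t$, such that $\int\rho^p\,d\pi_{\mathcal P}\le8^pR_\rho(t)+\eta$.*

*Proof.* Let $s=r_t^\rho+\eta'$ with $\eta'>0$, and let $\mathcal X_1=\mathcal X$. While $\mathcal X_j\ne\emptyset$, choose $z_j\in\mathcal X_j$ with $s(z_j)\le2\inf_{\mathcal X_j}s$, and set
$$\mathcal X_{j+1}=\{x\in\mathcal X_j:\rho(x,z_j)\ge4s(x)\}.$$
For $i<j$ we have $\rho(z_i,z_j)\ge4s(z_j)\ge2\max\{s(z_i),s(z_j)\}$. So the balls $B_\rho(z_j,s(z_j))$ are disjoint. Each has mass greater than $t$, and hence the process stops.

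Let $\mathcal P$ be the Voronoi partition of the centres $z_j$, with ties broken by index. Each cell contains the corresponding ball, and each $x$ lies within $4s(x)$ of its centre. Therefore $\int\rho^p\,d\pi_{\mathcal P}\le8^p\mu(s^p)$. Take $\eta'$ small. ∎

### 4.3 From chain metrics to transport

Put $K=\lceil\log_2n\rceil+1$ and $\sigma_k=(2^k/n)^{1/2}$ for $1\le k<K$. Then $\sigma_k<\sqrt2$ and $\sum_k\sigma_k<5$.

**Proposition 10.** *Let $A\ge1$ and $b\ge R(1/n)$. Suppose that for every bounded Borel $H\ge0$,*

$$\max_{1\le k<K}\sigma_kR_H(2^{-k})\le A\,(b+\mu(H)).\tag{8}$$

*Then $\mathbb EW_p^p(\mu,\mu_n)\le C_{p,A}K^pb$.*

*Proof.* Let $w=\mathbb EW_p^p(\mu,\mu_n)$ and $m(x)=\int d(x,y)^p\,d\mu(y)$. The product coupling gives $w\le\mu(m)<\infty$. By (3) and Lemma 5,
$$\mathbb E[W_p^p(\mu,\mu_n)\mid X_1]\ge W_p^p\big(\mu,(1-\tfrac1n)\mu+\tfrac1n\delta_{X_1}\big)\ge(pn)^{-p}m(X_1).$$
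Hence

$$\mu(m)\le(pn)^pw.\tag{9}$$

Fix $\eta>0$. Let $\Lambda=LK$, where $L\ge2$ will be chosen depending only on $p$ and $A$.

**Step 1: a random potential.** Lemma 5 with $\theta=1/\Lambda$, together with (3), gives
$$W_p^p(\mu,\mu_n)\le p^p\Lambda^{p-1}\sup_{f\in C_b}F(f),\qquad F(f)=(\mu_n-\mu)(f)-\Lambda\mu(h_f).$$
Each $F(f)$ is a continuous function of the sample. Since $\mathcal X^n$ is second countable, the supremum equals the supremum over a fixed countable family, which we take to contain $0$.

By monotone convergence we can therefore choose a measurable, sample-dependent $f$, taking finitely many values, such that

$$F(f)\ge0,\qquad w\le p^p\Lambda^{p-1}(\mathbb EF(f)+\eta).\tag{10}$$

Define $h$, $H$ and $\Gamma$ as in Lemma 8. By (2), $(\mu_n-\mu)(f)\le\mu_n(m)+\mu(h)$. Since $F(f)\ge0$ and $\Lambda\ge2$, this gives

$$\mu(h)\le\mu_n(m).\tag{11}$$

**Step 2: telescoping.** For $1\le k<K$, let $\mathcal P_k$ be the partition from Lemma 9 for $\rho_H$ and $t=2^{-k}$. Let $\mathcal P_K$ be the one for $d$ and $t=2^{-K}$. These partitions are deterministic and need not be nested. Necessarily $\mathcal P_1=\{\mathcal X\}$.

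Write $\pi_k=\pi_{\mathcal P_k}$, and let $P_k$ be the operator of $\mu$-averaging over the cells of $\mathcal P_k$. Let $v_K$ equal $\mu_n(Q)/\mu(Q)$ on each $Q\in\mathcal P_K$. For $k<K$ put
$$v_k=P_kv_{k+1},\qquad u_k=v_{k+1}-1 .$$
Then $v_1=1$ and $v_{k+1}-v_k=u_k-P_ku_k$. Since $P_k$ is self-adjoint,

$$(\mu_n-\mu)(f)=\mu_n(f-P_Kf)+\sum_{k=1}^{K-1}\int u_k(x)\,(f(x)-f(y))\,d\pi_k(x,y).\tag{12}$$

**Step 3: the size of $u_k$.** For $z\in Q\in\mathcal P_K$ put $g_z=\mathbf 1_Q/\mu(Q)$. For fixed $k$ and $x$,
$$v_{k+1}(x)=\frac1n\sum_i\xi(X_i),\qquad \xi(z)=(P_{k+1}\cdots P_Kg_z)(x).$$
Averaging preserves probability densities, and the cells of $\mathcal P_{k+1}$ have mass greater than $2^{-k-1}$. Thus $0\le\xi\le2^{k+1}$. Also $\mu(\xi)=1$, because $\int g_z\,d\mu(z)\equiv1$.

So $u_k(x)/\sigma_k$ is a sum of independent centred variables of total variance at most 2. Each ranges in an interval of length $2\sigma_k<3$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get
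$$\mathbb E\exp\big(|u_k(x)|/(3\sigma_k)\big)\le2e^{2/9}<3 .$$
In particular, $\|u_k(x)\|_p\le C_p\sigma_k$.

Let $M=\max_{k,x}|u_k(x)|/\sigma_k$. Since $u_k$ is constant on the cells of $\mathcal P_{k+1}$, this is a maximum of fewer than $2^{K+1}$ variables. Hence

$$\mathbb Ee^{M/3}\le6\cdot2^K.\tag{13}$$

Changing one sample changes $M$ by at most 3.

**Step 4: estimating (12).** By (2),
$$\mu_n(f-P_Kf)\le Z_0+\mu(v_Kh)\le Z_0+(1+2M)\mu(h).$$
Here $Z_0$ is the mean over $i$ of the $\mu$-average of $d(X_i,\cdot)^p$ on the $\mathcal P_K$-cell of $X_i$. Thus $\mathbb EZ_0=\int d^p\,d\pi_K\le8^pb+\eta$.

The $k$-th summand in (12) is at most
$$\int|u_k(x)|\,\Gamma(x,y)\,d\pi_k+2\sigma_kM\mu(h).$$
By Lemmas 8 and 9 and hypothesis (8),
$$\mathbb E\int|u_k(x)|\,\Gamma(x,y)\,d\pi_k\le C_p\sigma_k\int\rho_H^p\,d\pi_k\le C_pA\,(b+\eta+\mu(H)).$$
Adding these bounds, we obtain a constant $C_p'$ such that
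$$\mathbb EF(f)\le C_p'AK\,(b+\eta+\mu(H))+\mathbb E[(1+12M-\Lambda)\mu(h)].$$
Now $\mu(H)=\mathbb E\mu(h)$. So if $L\ge2C_p'A$, then

$$\mathbb EF(f)\le C_p'AK(b+\eta)+\mathbb E[(1+12M-\Lambda/2)_+\,\mu(h)].\tag{14}$$

**Step 5: the remainder.** Let $M_i$ be $M$ computed with $X_i$ replaced by an independent copy. Then $M_i$ has the law of $M$, is independent of $X_i$, and satisfies $M\le M_i+3$. By (11), the last term of (14) is at most
$$\mu(m)\,\mathbb E(37+12M-\Lambda/2)_+\le C(pn)^p\,2^Ke^{-\Lambda/72}\,w.$$
The inequality uses (9), (13) and $z_+\le36e^{z/36}$. Substituting into (10) and using $n\le2^K$, we find
$$w\le C_pA\Lambda^{p-1}K(b+\eta)+C_p\Lambda^{p-1}2^{(p+1)K}e^{-\Lambda/72}\,w .$$
Since $\Lambda=LK$, we can choose $L=L(p,A)$ so that the coefficient of $w$ on the right is at most $\frac12$ for all $K\ge2$. Absorb that term and let $\eta\to0$. ∎

### 4.4 Disjoint test functions at the dominant scale

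**Proposition 11.** *Condition (8) holds with $b=\Phi_n$ and $A=C_p$.*

*Proof.* Fix $H$. In this proof, balls and radii refer to $\rho=\rho_H$. Let $k$ attain the maximum in (8), and put
$$J=\lceil6p\rceil+2,\qquad\gamma=2^{-J/2}\le\tfrac12\,8^{-p},\qquad t=2^{-k},\qquad\tau=2^{-J}t.$$

Suppose first that $R_H(\tau)>\gamma R_H(t)$. Maximality of $k$ forces $k+J\ge K$, so $\tau\le1/n$. Then $\sigma_kR_H(t)\le\sqrt2\,\gamma^{-1}R(1/n)$, as required.

Now suppose that $R_H(\tau)\le\gamma R_H(t)$. Write $r=r_t^\rho$ and $G=\{x:r_\tau^\rho(x)<r(x)/8\}$. Since $\int_{G^c}r^p\,d\mu\le8^pR_H(\tau)\le\frac12R_H(t)$, we have
$$R_H(t)\le2\int_Gr^p\,d\mu .$$

For $x\in G$, the ball $B_\rho(x,r(x)/8)$ has mass greater than $\tau$. So there is a finite maximal family of disjoint balls
$$U_j=B_\rho(z_j,s_j/4),\qquad z_j\in G,\quad s_j=r(z_j).$$
By maximality, each $x\in G$ satisfies $\rho(x,z_j)<(r(x)+s_j)/4$ for some $j$. As $r$ is 1-Lipschitz, this gives $r(x)<\frac53s_j$ and then $\rho(x,z_j)<s_j$. Each ball $B_\rho(z_j,s_j)$ has mass at most $t$. Therefore

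$$R_H(t)\le2\,(5/3)^p\,t\sum_js_j^p.\tag{15}$$

We have $0<\mu(U_j)\le t\le\frac12$, so $\varepsilon_{U_j}\ge(4+\sigma_k^{-2})^{-1/2}\ge\sigma_k/3$. Define
$$\psi_j=\big((s_j/4)^p-\rho(z_j,\cdot)^p\big)_+ .$$
This function vanishes off $U_j$ and is at least $(s_j/8)^p$ on $B_\rho(z_j,s_j/8)$. By (7), it satisfies the hypothesis of Lemma 6(b). Hence
$$\tfrac13\sigma_k\,\tau\,(s_j/8)^p\le\mathcal D_n(U_j)+\int_{U_j}H\,d\mu .$$
Sum over the disjoint sets $U_j$ and use (15). This gives $\sigma_kR_H(t)\le C_p(\Pi_n+\mu(H))$. ∎

Propositions 10 and 11 give the last inequality of Theorem 1. The middle one is Jensen's inequality, so the theorem is proved. ∎

## 5. Applications

### 5.1 A logarithm is necessary

Let $\mathcal X=\{1,2,3,4\}^{\mathbb N}$ carry the uniform product measure. Put $d(x,y)^p=2^{-j}$, where $j$ is the length of the common prefix of $x$ and $y$.

Then $r_t^p\le2\sqrt t$. Since $d(x,U^c)\le r_{\mu(U)}(x)$, Lemma 6(a) gives $\mathcal D_n(U)\le2\mu(U)/\sqrt n$. Thus $\Phi_n\le4/\sqrt n$.

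On the other hand, $d(x,y)^p=\sum_{k\ge1}2^{-k}\mathbf 1\{x|_k\ne y|_k\}$. Summing over cylinders $Q$ of length $k$, we get
$$W_p^p(\mu,\mu_n)\ge\sum_{k\ge1}2^{-k-1}\sum_{|Q|=k}|\mu_n(Q)-\mu(Q)| .$$
For $4^k\le n$ we have $\mathbb E|\mu_n(Q)-\mu(Q)|\ge c\,2^{-k}/\sqrt n$. Hence $\mathbb EW_p^p(\mu,\mu_n)\ge c(\log n)\Phi_n$ for $n\ge4$.

### 5.2 Proof of Theorem 2

By Theorem 1, it suffices to prove two claims.

**Claim 1: in $\mathbb R^D$, $R(1/n)\le C_{p,D}\Pi_n$.**

Write $r=r_{1/n}$. Take a maximal disjoint family of balls $B(z_j,s_j/16)$ with $s_j=r(z_j)>0$. It is countable. Put $U_j=B(z_j,s_j/2)$, so that $\mu(U_j)\le1/n$.

By maximality and the Lipschitz property, each $x$ with $r(x)>0$ satisfies $r(x)<\frac{17}{15}s_j$ and $|x-z_j|<\frac2{15}s_j$ for some $j$. For this $j$ we have $r(x)\le4d(x,U_j^c)$. Discard the null sets among the $U_j$. As $\varepsilon_{U_j}\ge5^{-1/2}$, Lemma 6(a) gives $R(1/n)\le C_p\sum_j\mathcal D_n(U_j)$.

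If $U_i$ meets $U_j$, then $\frac13<s_i/s_j<3$. Comparing volumes shows that each $U_j$ meets at most $C_D$ others. So the family splits into $C_D+1$ disjoint subfamilies, which proves the claim.

**Claim 2: the minimax risk is at least $c\,\Pi_n^{1/p}$.**

We use Assouad's hypercube method. Take a family $(U_i)$ as in the definition of $\Pi_n$. Starting from singletons, merge two groups whenever their combined mass is at most $\frac12$. At most three groups remain. Losing a factor 3 in $\sum\mathcal D_n(U_i)$, we may therefore assume that $U_0=(\bigcup_{i\ge1}U_i)^c$ has mass at least $\frac12$.

For a binary vector $\omega$, let $\nu_\omega$ be the probability measure with $\mu$-density $1-\omega_i\varepsilon_{U_i}$ on $U_i$ and constant density on $U_0$. That constant lies in $[1,\frac32]$, so $\mu/2\le\nu_\omega\le2\mu$.

If $\omega$ and $\omega'$ differ only in coordinate $i$, then
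$$\chi^2(\nu_\omega\|\nu_{\omega'})\le3\varepsilon_{U_i}^2\mu(U_i)\le3/n .$$
The two sample laws thus have Kullback–Leibler divergence at most 3. By the inequality $\int\min(dP,dP')\ge\frac12e^{-\mathrm{KL}(P\|P')}$ [17, Lemma 2.6], their overlap is at least $\frac12e^{-3}$.

Choose $\omega$ uniformly and draw the sample from $\nu_\omega$. Let $\omega'$ be a conditionally independent draw from the posterior, and let $a_i$ be the posterior probability that $\omega_i=1$. Averaging the overlap bound over the other coordinates gives $\mathbb E\min(a_i,1-a_i)\ge e^{-3}/4$. Hence
$$\mathbb P(\omega_i=0,\ \omega_i'=1)=\mathbb E\,a_i(1-a_i)\ge e^{-3}/8 .$$

On this event, take any coupling of $\nu_\omega$ and $\nu_{\omega'}$. Its part starting in $U_i$, completed by leaving $\mu|_{U_i^c}$ in place, is admissible for $\mathcal D_n(U_i)$. Therefore
$$W_p^p(\nu_\omega,\nu_{\omega'})\ge\sum_i\mathcal D_n(U_i)\mathbf 1\{\omega_i=0,\ \omega_i'=1\}.$$
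The pairs $(\omega,\hat\nu)$ and $(\omega',\hat\nu)$ have the same law. By the triangle inequality and (4),
$$2\,\mathbb EW_p(\nu_\omega,\hat\nu)\ge\mathbb EW_p(\nu_\omega,\nu_{\omega'})\ge c\Big(\sum_i\mathcal D_n(U_i)\Big)^{1/p}.\qquad∎$$

### 5.3 Proof of Theorem 3

Here constants may depend on $\mu$ and on the exponents. Since $\beta(q)\le D(1-q)$ on $(0,1]$, we have $q_p<1$.

**Upper bound.** Fix $\max(q_p,\frac12)<q<1$, so that $\beta(q)<p$. If $r_t(x)>\sqrt D\,2^{-j}$, then the dyadic cube of side $2^{-j}$ containing $x$ has mass at most $t$. Hence
$$\mu\{r_t>\sqrt D\,2^{-j}\}\le t^{1-q}S_j(q).$$
On the support of $\mu$, the function $r_t$ is bounded by the diameter of the support. So, for a fixed $j_0$,
$$R(t)\le Ct^{1-q}\sum_{j\ge j_0}2^{-jp}S_j(q)\le Ct^{1-q}.$$
Since $R_H\le R$ and $q>\frac12$, condition (8) holds with $A=1$ and $b=Cn^{q-1}$. Proposition 10 now bounds the limit superior by $(\max(q_p,\frac12)-1)/p$.

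**Lower bound.** Suppose $(\mathbb EW_p(\mu,\mu_n))^p\le Cn^{-s}$ for all $n$, where $0<s<1$. We show that $s\le1-q_p$.

Theorem 1 and monotonicity give $R(t)\le Ct^s$. By Markov's inequality, for $j\ge0$ and all $t>0$,
$$\mu\{x:\mu(B(x,2^{-j}))\le t\}\le C2^{jp}t^s .$$
Fix $0<s'<s$ and put $q=1-s'$. Let $3Q$ be the union of the dyadic cube $Q$ and its neighbours. Integrating the last bound gives
$$T_j:=\sum_{\mu(Q)>0}\mu(Q)\mu(3Q)^{q-1}\le\int\mu(B(x,2^{-j}))^{-s'}d\mu(x)\le C2^{jps'/s}.$$
By Hölder's inequality,
$$S_j(q)\le T_j^{\,q}\Big(\sum_Q\mu(3Q)^q\Big)^{1-q}\le T_j^{\,q}\big(3^DS_j(q)\big)^{1-q}.$$
Thus $S_j(q)\le CT_j$, and $\beta(1-s')\le ps'/s<p$. Letting $s'\uparrow s$ gives $q_p\le1-s$.

This proves the first assertion. For the second, it remains to note that $\mathbb EW_1(\mu,\mu_n)\ge cn^{-1/2}$. This follows from the central limit theorem applied to a coordinate function that is not $\mu$-a.e. constant. ∎

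### 5.4 Proof of Theorem 4

Let $\mathcal X$ be the gasket of side 1 with the Euclidean metric. A cell $Q$ of level $|Q|$ has mass $3^{-|Q|}$, and $(\operatorname{diam}Q)^p=5^{-|Q|}$. Disjoint cells of level $j$ are at distance at least $c2^{-j}$.

We use two standard facts. Both follow from the self-similarity of the energy form, with factor $5/3$, and the boundedness of the resistance metric [12, 16].

* **(G1)** Suppose a level-$j$ cell is divided into finitely many cells $Q$. Every function $g$ on their vertices satisfies
$$(\max g-\min g)^2\le C(3/5)^j\sum_Q(5/3)^{|Q|}\sum_{\{v,v'\}\text{ side of }Q}(g(v)-g(v'))^2 .$$
* **(G2)** There is a nonzero continuous $u\ge0$, vanishing outside one level-1 cell $U$, with $\sum_{|Q|=j}(\operatorname{osc}_Qu)^2\le C(3/5)^j$ for all $j\ge0$. A piecewise harmonic function will do.

**Upper bound.** Write $H_Q$ for the $\mu$-average of $H$ on $Q$. We claim that for $x,y$ in a level-$j$ cell $Q_0$,

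$$\rho_H(x,y)^p\le C\,(5^{-j}H_{Q_0})^{1/2}.\tag{16}$$

By adding a small constant to $H$, we may assume $\inf H>0$. If $H_{Q_0}\ge5^{-j}$, the claim follows from $\rho_H\le d$.

Otherwise, divide $Q_0$ into the finitely many maximal subcells with $H_Q\ge5^{-|Q|}$. Their parents fail this condition, so each contains a point $z_Q$ with $H(z_Q)\le15\cdot5^{-|Q|}$. Moreover,
$$(3/5)^j\sum_Q(5/3)^{|Q|}\,5^{-2|Q|}=(3/5)^j\sum_Q\mu(Q)5^{-|Q|}\le5^{-j}H_{Q_0}.$$

Give each side of $Q$ the length $5^{-|Q|}$, and apply (G1) to the graph distance from a vertex. It shows that any two vertices are joined by a path of length at most $C(5^{-j}H_{Q_0})^{1/2}$. By the last display, each single length $5^{-|Q|}$ obeys the same bound.

So $x$ and $y$ are joined by a sequence of consecutively intersecting cells with $\sum5^{-|Q|}\le C(5^{-j}H_{Q_0})^{1/2}$. The chain through the corresponding points $z_Q$ proves (16).

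For $3^{-j-1}\le t<3^{-j}$, inequality (16) and Jensen's inequality give $R_H(t)\le C(t\mu(H))^{1/2}$. Therefore
$$\sigma_kR_H(2^{-k})\le C(\mu(H)/n)^{1/2}\le C(1/n+\mu(H)).$$
Also $R(1/n)\le3/n$. Proposition 10 yields $\mathbb EW_p^p(\mu,\mu_n)\le C(\log n)^p/n$.

**Lower bound.** Take $u$ and $U$ from (G2). Let $o_j(x)$ be the sum of $\operatorname{osc}_Qu$ over the level-$j$ cells that meet a level-$j$ cell containing $x$. There are boundedly many such cells, so $o_j\le C(3/5)^{j/2}$ and $\mu(o_j^2)\le C5^{-j}$.

For $x\ne y$, let $j$ be the largest level at which they lie in equal or intersecting cells. Then $d(x,y)^p\ge c5^{-j}$ and $|u(x)-u(y)|\le o_j(x)$. For $0<a\le\frac12$ it follows that
$$au(x)-au(y)-d(x,y)^p\le H(x):=\sum_{j\ge0}\min\{a\,o_j(x),\ Ca^25^jo_j(x)^2\}.$$
The function $H$ is bounded, and
$$\mu(H)\le C\sum_j\min\{a5^{-j/2},a^2\}\le Ca^2\log(1/a).$$
Lemma 6(b) gives $\mathcal D_n(U)\ge ca/\sqrt n-Ca^2\log(1/a)$. Take $a=c'/(\sqrt n\log n)$ with $c'$ small. Then $\Phi_n\ge c/(n\log n)$, and Theorem 1 completes the proof. ∎
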